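# Gravitational descendants of closed geodesics in symplectic field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** O. Fabert defined gravitational descendants in symplectic field theory and stated that the descendant Hamiltonians of a closed geodesic are isomorphic to a truncation of the dispersionless KdV hierarchy. We study these Hamiltonians by pushing the defining sections down to Deligne–Mumford space. This shows in a few lines, for every closed Reeb orbit and without string topology, that Fabert's formula gives their leading terms. It also shows that the formula is false as stated: on a surface it holds for positive hyperbolic geodesics and fails for negative hyperbolic and elliptic ones. We also rederive his commutativity and invariance theorems using curvature forms.

## Summary

Symplectic field theory (SFT), due to Eliashberg, Givental and Hofer [EGH], records counts of punctured holomorphic curves in Weyl and Poisson algebras. Eliashberg [E] observed that for circle bundles these counts yield integrable hierarchies once descendants are included. Fabert [F] defined descendant Hamiltonians $\mathbf H^1_{i,j}$ for all contact manifolds and proved the following, up to transversality.

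**Theorem.** *The $\mathbf H^1_{i,j}$ define commuting classes in SFT homology. Up to isomorphism, this system does not depend on the auxiliary choices.*

We reprove this under the same assumptions. The saving is modest: connections replace the nested transversal zero sets on two-pointed moduli spaces and on cobordisms.

Most of the work in [F] goes into its main computation, Theorem 2.3. It concerns the Hamiltonians $\mathbf h_j=\mathbf h^1_{\gamma,j}$ which count rational branched covers of the cylinder over one Reeb orbit $\gamma$ in a contact manifold of dimension $2m-1$. Write $q_n=q_{\gamma^n}$ and $q_{-n}=p_n=p_{\gamma^n}$, and set
$$\mathbf g_j=\sum\epsilon(\vec n)\,\frac{q_{n_1}\cdots q_{n_{j+2}}}{(j+2)!}.$$
The sum is over ordered monomials of degree $2(m-j-3)$ with $\sum n_i=0$. The factor $\epsilon(\vec n)$ is an orientation sign, or zero if a bad orbit occurs. The assertion in [F] is that for a closed geodesic some Poisson automorphism carries every $\mathbf h_j$ to $\mathbf g_j$.

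**This assertion is false, so it cannot be proved at full strength.** What is true in general is the following.

**Theorem.** *For every closed Reeb orbit with nondegenerate iterates, $\mathbf h_0=\mathbf g_0$ and*
$$\mathbf h_j=\mathbf g_j+(\text{monomials with at least } j+3 \text{ factors}).$$

The extra monomials cannot always be removed.

**Theorem.** *Let $m=2$; for example, let $\gamma$ be a closed geodesic on a surface.*

1. *If $\gamma$ is negative hyperbolic, then $\mathbf g_1=0$, but $\mathbf h_1$ contains $\pm\frac14p_1^2q_1^2$ for all auxiliary choices.*
2. *If $\gamma$ is elliptic, then for a suitable almost complex structure the systems $(\mathbf h_j)$ and $(\mathbf g_j)$ are not isomorphic.*
3. *If $\gamma$ is positive hyperbolic, then for suitable auxiliary choices $\mathbf h_j=\mathbf g_j=0$ for all $j>0$.*

Part 1 also contradicts the vanishing statement [F, Corollary 2.4]. Part 2 shows that excluding bad orbits does not repair the formula.

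**Remark.** The degree is printed as $2(m+j-3)$ in [F]. This is a sign slip, since for the circle each variable has degree $-2$. Neither counterexample depends on which degree is meant.

The argument in [F] converts descendants into branching conditions, following [OP], and then studies obstruction bundles over covers of half-cylinders in the cotangent bundle, following [CL]. The formula is taken up again in [FR]; we know of no earlier counterexample. We use a single observation instead. A coherent section sees only the piece of a broken curve that carries the marked point. It therefore descends to the closed manifold $\overline M_{0,k+1}$, where its zeros are counted by an Euler number.

Several ingredients come from elsewhere. Representing descendants by forms with prescribed boundary behaviour is suggested in [HS, §7.6]. Hamiltonians given by integrals over Deligne–Mumford space are the basis of Buryak's hierarchy [Bu]. Controlling cokernel elements on branched covers by winding numbers is an idea of Hutchings and Taubes [HT]. The forms in 2.5 are those of Deligne and Mostow [DM], and the related orbifold integrals are treated in [CCIT].

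Section one deals with the general theory. Section two computes the leading terms in 2.2 and treats the three types of orbit in 2.4–2.6. These computations do not rely on section one.

## 1. Descendants for general contact manifolds

### 1.1. Symplectic field theory

Let $V$ be a closed manifold of dimension $2m-1$ with a nondegenerate contact form. Each good Reeb orbit has variables of degrees
$$|p_\gamma|=m-3-\operatorname{CZ}(\gamma),\qquad |q_\gamma|=m-3+\operatorname{CZ}(\gamma).$$
They satisfy $[p_\gamma,q_\gamma]=\kappa_\gamma\hbar$ in the Weyl algebra and $\{p_\gamma,q_\gamma\}=\kappa_\gamma$ in the Poisson algebra, where $\kappa_\gamma$ is the multiplicity.

Let $\overline{\mathcal M}_r$ range over the compactified moduli spaces of curves in $\mathbb R\times V$ with $r$ marked points, modulo translation. For a family $\alpha$ of forms on them put
$$\mathbf H(\alpha)=\sum\Big(\int_{\overline{\mathcal M}_r}\alpha\Big)\hbar^{g-1}p^{\Gamma^+}q^{\Gamma^-},$$
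with the weights of [EGH]. The case $r=0$, $\alpha=1$ gives $\mathbf H^0$ and the differential $D^0=[\mathbf H^0,\cdot\,]$.

*In this section we make the foundational assumptions of [F].* The moduli spaces are compact oriented manifolds with corners, whose faces are products of two moduli spaces. Integrating a product of forms $\alpha$ and $\beta$ over all the corresponding faces gives $\pm[\mathbf H(\alpha),\mathbf H(\beta)]$. The analogous description of the faces holds in cobordisms.

### 1.2. Gravitational descendants = curvature forms

Let $\mathcal L$ be the cotangent line at the marked point. A family of sections, connections or forms is *coherent* if on each face it is pulled back from the factor containing that point.

In [F] one starts from $\overline{\mathcal M}^0_1=\overline{\mathcal M}_1$ and defines $\overline{\mathcal M}^l_1\subset\overline{\mathcal M}^{l-1}_1$ as the zero set of a coherent transversal section $s_l$ of $\mathcal L^{\otimes l}$. For a closed form $\theta_i$ on $V$, the Hamiltonian $\mathbf H^1_{i,j}$ has coefficients
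$$\frac1{j!}\int_{\overline{\mathcal M}^j_1}\operatorname{ev}^*\theta_i.$$
We include $1/j!$ to match the formula for the circle in [F].

Coherent Hermitian connections on $\mathcal L$ exist by induction over the moduli spaces, since connections extend from the boundary and can be averaged over symmetries. Let $\psi$ be the Chern form of such a family.

**Lemma 1.1.** *The difference $\mathbf H^1_{i,j}-\mathbf H(\operatorname{ev}^*\theta_i\wedge\psi^j)$ lies in the image of $D^0$.*

*Proof.* On $\overline{\mathcal M}^{l-1}_1\setminus\overline{\mathcal M}^l_1$ let $\eta$ be the connection form in the frame $s_l/|s_l|$, scaled so that $d\eta=l\psi$. It is coherent and integrable. Put $\beta=\operatorname{ev}^*\theta_i\wedge\psi^{j-l}$. Stokes' theorem outside a shrinking tube around $\overline{\mathcal M}^l_1$ gives
$$l\int_{\overline{\mathcal M}^{l-1}_1}\psi\wedge\beta-\int_{\overline{\mathcal M}^l_1}\beta=\int_{\partial\overline{\mathcal M}^{l-1}_1}\eta\wedge\beta .$$
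Summed over all moduli spaces, the right side is $\pm[\mathbf H^0,\mathbf K]$, where $\mathbf K$ has coefficients $\int_{\overline{\mathcal M}^{l-1}_1}\eta\wedge\beta$. Apply this for $l=1,\dots,j$. ∎

### 1.3. Commutativity and invariance

**Theorem 1.2.** *The $\mathbf H^1_{i,j}$ are $D^0$-cycles, and their homology classes commute.*

*Proof.* By Lemma 1.1 we may use the closed coherent forms $\alpha=\operatorname{ev}^*\theta_i\wedge\psi^j$. Stokes' theorem on $\overline{\mathcal M}_1$ gives $[\mathbf H^0,\mathbf H(\alpha)]=0$.

Let $\beta$ be a second such form. Extend the connections coherently to both cotangent lines on the spaces $\overline{\mathcal M}_2$. This gives closed forms $\alpha_1,\beta_2$ attached to the two marked points. Apply Stokes' theorem to $\alpha_1\wedge\beta_2$. Faces separating the two points contribute $\pm[\mathbf H(\alpha),\mathbf H(\beta)]$. The other faces contribute $\pm D^0\mathbf H(\alpha_1\wedge\beta_2)$. ∎

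For two sets of auxiliary data, let $\mathbf F^0$ count the rigid curves in a topologically trivial cobordism $W$ between them. We use the same result of [EGH] as [F] does. The maps
$$F^-(f)=e^{-\mathbf F^0}\overrightarrow f e^{\mathbf F^0},\qquad F^+(f)=e^{\mathbf F^0}\overleftarrow f e^{-\mathbf F^0}$$
are chain maps to a complex with differential
$$D^Wg=e^{-\mathbf F^0}\overrightarrow{\mathbf H^{0,-}}(ge^{\mathbf F^0})-(-1)^{|g|}(ge^{\mathbf F^0})\overleftarrow{\mathbf H^{0,+}}e^{-\mathbf F^0},$$
and $(F^+_*)^{-1}F^-_*$ is an isomorphism of the homology algebras.

**Theorem 1.3.** *This isomorphism sends the class of $\mathbf H^{1,-}_{i,j}$ to that of $\mathbf H^{1,+}_{i,j}$.*

*Proof.* Extend the connections at the two ends coherently over the one-pointed moduli spaces of $W$. Let $\mathbf F(\alpha)$ collect the integrals of $\alpha=\operatorname{ev}^*\theta_i\wedge\psi^j$ over these spaces, and apply Stokes' theorem. Faces with the marked point in a cylindrical level contribute
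$$e^{\mathbf F^0}\big(F^+\mathbf H^+(\alpha)-F^-\mathbf H^-(\alpha)\big).$$
The other faces contribute $\pm e^{\mathbf F^0}D^W\mathbf F(\alpha)$. Now use Lemma 1.1. ∎

Restricting to genus zero gives the rational versions of both theorems.

## 2. Example: Closed Reeb orbits and closed geodesics

### 2.1. Orbit curves and obstruction bundles

Let $\gamma$ be a simple closed Reeb orbit with nondegenerate iterates, and let $\theta$ be a closed one-form with $\int_\gamma\theta=1$. Identify $\mathbb R\times\gamma$ with $\mathbb C^*$.

Let $\vec n=(n_1,\dots,n_k)$ be nonzero integers with sum zero. An orbit curve of type $\vec n$ is a rational function $f$ with divisor $\sum n_iz_i$. We order the punctures and omit asymptotic markers. With one marked point $z_0$, these curves form a compactified moduli space $\overline{\mathcal M}_1(\vec n)$ of dimension $2k-3$. For $k\ge3$ the unmarked space $\overline{\mathcal M}_0(\vec n)$ has dimension $2k-5$.

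A node of the domain divides the $n_i$ into two groups with sums $\pm N$. If $N\neq0$, the curve breaks there along $\gamma^{|N|}$. If $N=0$, it is an *ordinary node*, across which $f$ is continuous. Cutting at the breakings divides a curve into *pieces*, and the one containing $z_0$ is the *main piece*. Boundary points are the curves with several pieces. Their main piece has fewer than $k$ punctures.

The definition of $\mathbf h_j$ rests on two facts from [F2].

- The linearized Cauchy–Riemann operator in the direction of the contact distribution $\xi$ is injective. By the index formula, its cokernel $\mathrm{Ob}$ has dimension
$$r(\vec n)=\sum_i|q_{n_i}|+2k-2m+2\ \ge0. \tag{1}$$
Here the degree formula is used for bad orbits as well.
- The cokernels form a vector bundle over $\overline{\mathcal M}_0(\vec n)$. Linear gluing identifies its fibre at a broken curve with the direct sum over the pieces.

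The dual space $\mathrm{Ob}^*$ consists of the $f^*\xi^*$-valued $(1,0)$-forms $\sigma$ which solve the adjoint equation and decay at the punctures. At ordinary nodes they may have simple poles with opposite residues. In these terms, the gluing topology is $C^\infty_{\mathrm{loc}}$ convergence on the pieces, away from nodes.

As in [F], choose sections $\nu$ of $\mathrm{Ob}$ which on a broken curve are the direct sum of their values on the pieces. Choose coherent sections $s_l$ as in 1.2, starting from $\nu^{-1}(0)$. All sections are transversal on all strata. They are in general multisections, so zeros and winding numbers are counted branch by branch with weights. With the coherent orientations of [BM],
$$\mathbf h_j=\sum_{k,\vec n}N_j(\vec n)\frac{q_{n_1}\cdots q_{n_k}}{k!},\qquad N_j(\vec n)=\frac1{j!}\int_{\{\nu=s_1=\dots=s_j=0\}}\operatorname{ev}^*\theta,$$
where the sum is over tuples of good orbits.

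By induction on $k$, extend the $s_l$ continuously and coherently over all of $\overline{\mathcal M}_1(\vec n)$. Then $s=(s_1,\dots,s_j)$ is a section of
$$\mathcal L_{[j]}=\mathcal L\oplus\mathcal L^{\otimes2}\oplus\dots\oplus\mathcal L^{\otimes j}$$
which depends only on the main piece.

Fix a generic $c\in\gamma$ and put $X(\vec n)=\operatorname{ev}^{-1}(c)$. This space has dimension $2(k-2)$, and on it we normalize $f(z_0)=c$. By transversality and Sard's theorem,
$$(s,\nu)\text{ has no zeros on }X(\vec n)\text{ if }2(k-2)<2j+r(\vec n). \tag{2}$$
The coefficient $N_j(\vec n)$ can be nonzero only if
$$2(k-2)=2j+r(\vec n). \tag{3}$$
In that case $j!\,N_j(\vec n)$ is the $\theta$-average over $c$ of the signed number of zeros on $X(\vec n)$. All counts below are independent of $c$.

### 2.2. Gravitational descendants = Euler numbers

Let $\pi:X(\vec n)\to\overline M_{0,k+1}$ record the stable domain. The divisor and the condition $f(z_0)=c$ determine $f$ on the main piece. Hence $\pi$ is one-to-one away from the boundary, and points with the same image have the same main piece. The bundle $\mathcal L$ is the pullback of the cotangent line at $z_0$, which we also call $\mathcal L$.

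**Lemma 2.1.** *Let $E\to\overline M_{0,k+1}$ be an oriented bundle of real rank $2(k-2)$. Let $u$ be a continuous section of $\pi^*E$ which is constant on the fibres of $\pi$, for example one depending only on the main piece. Then $u$ descends to a continuous section of $E$. If this has finitely many zeros, their local degrees add up to the Euler number of $E$. For $E=\bigoplus_{a=1}^{k-2}\mathcal L^{\otimes l_a}$ this number is $\prod_a l_a$.*

*Proof.* A continuous surjection of compact Hausdorff spaces is a quotient map, so $u$ descends. Its graph is a cycle homologous to the zero section, and intersecting the two gives the Euler number. For a multisection use the weighted graph. This is still a cycle, because $\pi$ maps the boundary into a set of real codimension two. The last claim is the standard identity $\int_{\overline M_{0,k+1}}c_1(\mathcal L)^{k-2}=1$; see [Ka]. ∎

**Theorem 2.2.** *The Hamiltonian $\mathbf h_j$ has degree $2(m-j-3)$, and every monomial of $\mathbf h_j-\mathbf g_j$ has at least $j+3$ factors. Moreover $\mathbf h_0=\mathbf g_0$.*

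*Proof.* By (1), condition (3) says that the monomial has degree $2(m-j-3)$. It forces $k\ge j+2$, with equality exactly when $r(\vec n)=0$.

Suppose $k=j+2$. The main piece of a boundary point has at most $j+1$ punctures and no obstruction. So $s$ has no boundary zeros, by (2). By Lemma 2.1 it has $j!$ zeros, counted with the complex orientation. The space of smooth curves is connected, so the coherent orientation differs from the complex one by a single sign $\epsilon(\vec n)$. Thus $N_j(\vec n)=\epsilon(\vec n)$.

If $j=0$ and $k\ge3$, then (3) gives $r(\vec n)=2k-4>\dim\overline{\mathcal M}_0(\vec n)$. So $\nu$ has no zeros. ∎

The unmarked Hamiltonian of $\gamma$ vanishes by the main theorem of [F2]. The proof of Theorem 1.2, applied to orbit curves, therefore gives $\{\mathbf h_j,\mathbf h_l\}=0$. Taking the terms with fewest factors gives $\{\mathbf g_j,\mathbf g_l\}=0$.

**Corollary 2.3.** *We have $\mathbf h_j=\mathbf g_j$ for the circle. If $\gamma$ is hyperbolic and $m\ge3$, then $\mathbf h_j=\mathbf g_j=0$ for $j>0$.*

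*Proof.* For the circle $r=0$. For a hyperbolic orbit $\operatorname{CZ}(\gamma^n)=n\operatorname{CZ}(\gamma)$, so $r(\vec n)=(m-1)(k-2)$. Then (3) has no solution with $m\ge3$ and $j>0$. ∎

### 2.3. Evaluating obstruction sections at the marked point

From now on $m=2$. We use the following count of zeros from [W, §2], which builds on [HWZ].

*Consider a real-linear Cauchy–Riemann operator of index $d$ on a complex line bundle over a punctured sphere. Suppose its asymptotic operators are nondegenerate, and $k_0$ of them have even Conley–Zehnder index. Then every nonzero decaying solution satisfies*
$$Z+Z_\infty=\tfrac12(d-2+k_0). \tag{4}$$
*Here $Z$ counts its zeros, all of which are positive. The term $Z_\infty$ is a sum of nonnegative integers, one for each puncture, which vanish exactly when the asymptotic winding is extremal.*

We apply this to $\mathrm{Ob}^*$, where $d=r(\vec n)$. Allowing a simple pole amounts to adding a puncture with a small exponential weight. Such a puncture is odd and raises $d$ by two. Extremal winding there means nonzero residue.

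**Lemma 2.4.** *On a curve with one piece and $r(\vec n)+k_0=2$, the map $\sigma\mapsto\sigma(z_0)$ is injective on $\mathrm{Ob}^*$.*

*Proof.* For a smooth domain, (4) says that a nonzero $\sigma$ has no zeros.

Suppose there are $\delta\ge1$ ordinary nodes, and hence $\delta+1$ components. Let the component $v$ have $\delta_v$ nodes, $k_{0,v}$ even punctures, and index $r_v$ without poles. On it the right side of (4) is
$$b_v=\tfrac12(r_v+2\delta_v-2+k_{0,v}).$$
Either $r_v\ge0$ and $\delta_v\ge1$, or $f$ is constant on $v$, in which case $r_v=-2$ and $\delta_v\ge2$. So $b_v\ge0$.

From $r(\vec n)=\sum r_v+2\delta$ we get $\sum b_v=\frac12(r(\vec n)-2+k_0)=0$. On each component, then, $\sigma$ either vanishes identically or has no zeros and a nonzero residue at every node. Since residues match, the same alternative holds on all components. ∎

Choose metrics on $\mathrm{Ob}$ which are direct sums at broken curves, and use them to regard $\nu$ as a section of $\mathrm{Ob}^*$. After trivializing the line $\xi_c$ we obtain a continuous section
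$$\hat\nu=\nu(z_0)$$
of $\mathcal L$ over $X(\vec n)$. *Unlike $\nu$, it depends only on the main piece*, so Lemma 2.1 applies to it.

### 2.4. Negative hyperbolic orbits

**Theorem 2.5.** *If $\gamma$ is negative hyperbolic, then $\mathbf g_1=0$, while $N_1(1,1,-1,-1)=\pm1$ for all auxiliary choices. Hence no isomorphism carries $\mathbf h_1$ to $\mathbf g_1$.*

*Proof.* The index $\operatorname{CZ}(\gamma)$ is odd, and the even iterates are bad. Among three integers with sum zero at least one is even, so $\mathbf g_1=0$.

Let $\vec n=(1,1,-1,-1)$. Then $X(\vec n)$ has dimension four, $r(\vec n)=2$ and $k_0=0$. By Lemma 2.4, evaluation at $z_0$ is an isomorphism $\mathrm{Ob}^*\to\mathcal L$ away from the boundary. So $(s,\nu)$ and $(s,\hat\nu)$ have the same interior zeros. By connectedness their signs agree up to one global sign.

At a boundary point the main piece is a cylinder, or a pair of pants of type $(2,-1,-1)$ or $(1,1,-2)$. For a cylinder, (2) gives $s\ne0$. For a pair of pants $r=1$ and $k_0=1$. There (2) shows that $s$ or the main summand of $\nu$ is nonzero, and Lemma 2.4 gives $(s,\hat\nu)\neq0$.

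Thus $(s,\hat\nu)$ has no boundary zeros. By Lemma 2.1 its zeros add up to
$$\int_{\overline M_{0,5}}c_1(\mathcal L)^2=1.\qquad ∎$$

**Example.** On a torus with coordinates $(t,y)$ modulo $2\pi$, take a metric equal to $(1-K(t)y^2/2)^2dt^2+dy^2$ near $y=0$, and let $\theta=dt/2\pi$. The circle $y=0$ is a geodesic with Jacobi equation $y''+Ky=0$.

For $K=\frac14+\delta\cos t$ with small $\delta\ne0$, this is Mathieu's equation in its first instability zone, so the geodesic is negative hyperbolic. For $K=\frac1{16}$ it is elliptic. Both properties survive a small perturbation making all closed geodesics nondegenerate [A]. So both types occur under the hypotheses of [F, Theorem 2.3].

**Remark.** The proof in [F, §§2.4–2.5] splits the obstruction bundle separately over each face where a branch point leaves the half-cylinder. It does not check that sections of product form on these faces match at the corners where two branch points leave together. We believe that the term found above is lost there. None of our proofs depends on this diagnosis.

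### 2.5. Elliptic orbits

Let $\gamma$ be elliptic, and choose the complex structure on $\xi|_\gamma$ to be invariant under the linearized flow. Then $\xi|_\gamma$ is a flat Hermitian line bundle, and the normal operator is its $\bar\partial$-operator.

Let $\rho$ be the irrational rotation number, with the appropriate sign. Let $a(n)\in(0,1)$ be the fractional part of $n\rho$, and put $a_i=a(n_i)$. On a smooth curve with $z_0=\infty$, and in a flat multivalued frame, $\mathrm{Ob}^*$ consists of the forms
$$P(z)\prod_i(z-z_i)^{-a_i}\,dz,\qquad P\text{ a polynomial of degree at most }\sum a_i-2. \tag{5}$$
So $r(\vec n)=2(\sum a_i-1)$ and $k_0=0$. All variables are even. We use Hermitian metrics and complex orientations, so that $\epsilon(\vec n)=1$. Other orientation choices only change the signs of variables.

For a triple with $\sum a_i=2$, the unmarked moduli space is a circle of maps $e^{i\varphi}f$. On it $\nu$ is a nowhere vanishing section of the complex line bundle $\mathrm{Ob}^*$. Parallel transport in $\xi$ identifies the fibres locally. Let $F(n_1,n_2,n_3)$ be the mean value of $d(\arg\nu)/d\varphi$. It is symmetric in its three arguments.

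**Lemma 2.6.** *If $k=j+3$ and $\sum a_i=2$, then*
$$N_j(\vec n)=-1+\sum_{\substack{i<l\\ a_i+a_l>1}}\Big(a_i+a_l-1+(n_i+n_l)\,F(n_i,n_l,-n_i-n_l)\Big).$$

*Proof.* Apply Lemma 2.1 to the section $(s,\hat\nu)$ of $\mathcal L_{[j]}\oplus\mathcal L$, whose Euler number is $j!$. By Lemma 2.4 it vanishes exactly where $s$ and the main summand of $\nu$ vanish. The identification $\mathrm{Ob}\cong\mathrm{Ob}^*$ is antilinear, so the interior zeros contribute $-j!\,N_j(\vec n)$.

By (2), the main piece of a boundary zero has $j+2$ punctures and no obstruction. The rest of the curve is then a pair of pants containing two punctures $z_i,z_l$ and carrying all of $\mathrm{Ob}$. This means $a_i+a_l>1$. For each such pair, the zeros of $s$ on the main pieces add up to $j!$ by Theorem 2.2. The local degree of $(s,\hat\nu)$ at one of them is its sign times the winding number of $\hat\nu$ as $\tau=z_i-z_l$ circles the origin.

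Write $\nu=\mu\prod_h(z-z_h)^{-a_h}dz$ as in (5), so that $\hat\nu$ winds like $\mu$. The flat frame can be held fixed at $z_0$, because $f(z_0)=c$. Put $N=n_i+n_l$ and $z=z_l+\tau w$. Up to factors converging to nonzero constants as $\tau\to0$, on the pair of pants we have
$$f\sim\tau^N(w-1)^{n_i}w^{n_l},\qquad \nu\sim\mu\,\tau^{1-a_i-a_l}(w-1)^{-a_i}w^{-a_l}dw .$$
When $\tau$ makes one turn, $\varphi$ increases by $2\pi N$. By coherence of $\nu$,
$$\operatorname{wind}(\mu)+1-a_i-a_l=N\,F(n_i,n_l,-N).$$
Adding all local degrees and dividing by $j!$ gives the formula. ∎

For $j=0$ the formula gives zero, in agreement with Theorem 2.2. As usual in SFT, automorphisms below are given by substitution of power series.

**Theorem 2.7.** *No Poisson automorphism $\Phi$ fixing $\mathbf h_0$ makes $\Phi(\mathbf h_1)$ purely cubic and $\Phi(\mathbf h_2)$ purely quartic. In particular, $(\mathbf h_j)$ and $(\mathbf g_j)$ are not isomorphic.*

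*Proof.* Choose $n$ with $a=a(n)\in(\frac35,\frac23)$. Then
$$a(-n)=1-a,\quad a(2n)=2a-1,\quad a(-2n)=2-2a,\quad a(-3n)=2-3a.$$
The tuples
$$A=(n,n,-n,-n),\qquad B=(n,-2n,2n,2n,-3n)$$
both have $\sum a_i=2$. In each, the first two entries form the only pair with $a_i+a_l>1$. With $F=F(n,n,-2n)$, Lemma 2.6 gives
$$N_1(A)=2a-2+2nF,\qquad N_2(B)=-a-nF.$$
Whatever the value of $F$,
$$N_1(A)+2N_2(B)=-2. \tag{6}$$

We show that $\Phi$ cannot remove both coefficients. We have $\mathbf h_0=\sum_{b>0}p_bq_b$, so $\{\mathbf h_0,q_b\}=bq_b$ for all $b\neq0$. Since $\Phi$ commutes with this derivation,
$$\Phi(q_b)=\lambda_bq_b+Q_b+\cdots$$
with $Q_b$ quadratic. Preservation of the bracket gives $\lambda_b\lambda_{-b}=1$. After composing with a diagonal rescaling we may assume $\lambda_b=1$.

At the next order, preservation of the bracket says that $\sum_b b^{-1}Q_b\,dq_{-b}$ is closed. Hence
$$Q_b=\frac b2\sum_{n_1+n_2=b}T(n_1,n_2,-b)\,q_{n_1}q_{n_2}$$
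for a symmetric function $T$.

The part of $\mathbf h_j$ with $j+3$ factors changes by $\sum_bQ_b\,\partial\mathbf g_j/\partial q_b$. For a tuple as in Lemma 2.6, replacing $n_i,n_l$ by their sum gives a monomial of $\mathbf g_j$ exactly when $a_i+a_l>1$. So $\Phi$ merely replaces $F$ by $F+T$ in that lemma. Relation (6) therefore persists, and the two coefficients cannot both vanish. ∎

### 2.6. Positive hyperbolic orbits

**Theorem 2.8.** *If $\gamma$ is positive hyperbolic, the auxiliary data can be chosen so that $\mathbf h_j=\mathbf g_j=0$ for all $j>0$.*

*Proof.* Choose a frame of $\xi|_\gamma$ in which the linearized flow is $\operatorname{diag}(e^{\lambda t},e^{-\lambda t})$ with $\lambda>0$, and use the standard complex structure. After a constant rotation of the frame, the normal equation in the coordinate $\log f=x+it$ is
$$\partial_xw+i\partial_tw=\lambda\bar w.$$
It depends only on $df/f$. So $\mathrm{Ob}$ descends to a bundle of rank $k-2$ on $\overline M_{0,k}$, which is orientable because this space is simply connected. Choose the sections $\nu$ inductively over these spaces.

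By (3) only $k=2j+2$ contributes, so $\mathbf g_j=0$. By (2) there are no boundary zeros. Lemma 2.1 identifies $\pm j!\,N_j(\vec n)$ with the Euler number of $\mathcal L_{[j]}\oplus\mathrm{Ob}$. It suffices to show that the rational Euler class of $\mathrm{Ob}$ vanishes.

*Reduction to $k=4$.* The closed strata span the homology of $\overline M_{0,k}$ [Ke]. On a stratum with an ordinary node, the residue there maps $\mathrm{Ob}^*$ onto $\mathbb C$, because the normal operator stays injective when the node is cut. So the Euler class vanishes on that stratum. Every other stratum is a product $\prod\overline M_{0,k_v}$, over which $\mathrm{Ob}$ splits into summands of ranks $k_v-2$. The Euler integral vanishes unless $k_v-2=2(k_v-3)$, that is $k_v=4$, for all $v$.

*The case $k=4$.* The equation has the solutions $w_+=e^{\lambda x}$ and $w_-=ie^{-\lambda x}$. For $\sigma\in\mathrm{Ob}^*$ the forms $\operatorname{Re}(\sigma w_\pm)$ are closed. Let $c_i(\sigma)$ be the period around $z_i$, using $w_+$ at positive ends and $w_-$ at negative ends. On each piece, Stokes' theorem gives
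$$\sum_{\text{positive ends}}c_i=\sum_{\text{negative ends}}c_i=0. \tag{7}$$

Up to a nonzero factor, $c_i$ is the coefficient of the unique decaying mode of extremal winding. Suppose all $c_i$ vanish on a smooth piece with $k'$ punctures. A nonzero $\sigma$ would have $Z_\infty\ge k'$, whereas (4) allows only $k'-2$. A nodal piece consists of two cylinders, and on each we would have $Z_\infty\ge2$, whereas (4) allows only $1$. So $\sigma\mapsto(c_i)$ is injective. By dimension, its image is the whole space (7).

Thus the functional $c_i$ is nonzero unless $z_i$ is the only end of its sign on its piece. Choose $i$ with $|n_i|$ minimal. If $z_i$ were such an end, $|n_i|$ would be a sum of at least two other multiplicities, one of them some $|n_l|$. This contradicts minimality.

Translating $x$ only multiplies $c_i$ by a positive factor. A partition of unity therefore turns $c_i$ into a nowhere vanishing section of $\mathrm{Ob}$ over $\overline M_{0,4}$, and the Euler class is zero. ∎
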